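\documentclass[oneside,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Pc}[1]{\mathcal P^{#1}_{(o)}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$\SL(n)$-Covariant $L_p$-Minkowski Valuations:\\ The Centro-Affine and the Planar Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

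\begin{document}
\maketitle

\begin{abstract}
For $n\ge3$, all $\SL(n)$-covariant $L_p$-Minkowski valuations on polytopes containing the origin in their interiors are determined, with no continuity, measurability or homogeneity assumption. In the plane, the known classifications of continuous valuations fail. We construct a two-parameter family of new operators and use it to obtain complete planar classifications for $p>1$.
\end{abstract}

\section{Introduction}

Let $\cK^n$ be the space of convex bodies in $\R^n$ and $\cK^n_o$ the subspace of bodies containing the origin $o$. A map $\Phi$ from a family of convex bodies to an abelian monoid is a valuation if
\[
\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L
\]
whenever all four sets belong to the family. For $p\ge1$, the set $\cK^n_o$ is a monoid under the addition given by $h(K+_pL,\cdot)^p=h(K,\cdot)^p+h(L,\cdot)^p$, where $h$ is the support function. Valuations with values in this monoid are called $L_p$-Minkowski valuations. We study those which are $\SL(n)$-covariant, that is, $\Phi(\phi K)=\phi\Phi K$ for $\phi\in\SL(n)$. Besides $K\mapsto\pm K$, the basic examples are the moment bodies, given by
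\[
h(\M_p^\pm K,u)^p=\int_K\s xu_\pm^p\,dx,\qquad t_\pm:=\max(\pm t,0).
\]

Ludwig \cite{L05} classified the homogeneous valuations of this kind. Haberl \cite{H} for $p=1$ and Parapatits \cite{P} for $p>1$ proved that, for $n\ge3$, every continuous one on $\cK_o^n$ has the form
\begin{equation}\label{old}
\Phi K=c_1\M_p^+K+_pc_2\M_p^-K+_pc_3K+_pc_4(-K).
\end{equation}
Li and Leng \cite{LL} removed continuity for polytopes containing the origin, and Li \cite{Li21} treated function valued valuations on the same domain. These results require $n\ge3$. They also require $\Phi$ to be defined on simplices with a vertex at the origin.

Such simplices are not available on $\Pc n$, the space of polytopes containing the origin in their interiors. This is the natural domain of the polarity $P\mapsto P^*$, which produces further examples from the $L_p$-projection bodies $\Pi_p^\pm$ (see Section~3). For bodies with the origin in the interior, Ludwig \cite{L10} classified continuous Minkowski valuations which are compatible with the whole general linear group. Haberl and Parapatits \cite{HP14,HP16,HP17} dispensed with homogeneity for measurable scalar, vector and symmetric tensor valuations on $\Pc n$. Our first main theorem treats $L_p$-Minkowski valuations and needs no regularity at all.

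\begin{thmA}
Let $n\ge3$ and $p\ge1$. A map $\Phi\colon\Pc n\to\cK^n_o$ is an $\SL(n)$-covariant $L_p$-Minkowski valuation if and only if there are $c_1,\dots,c_6\ge0$ such that
\[
\Phi P=c_1\M_p^+P+_pc_2\M_p^-P+_pc_3P+_pc_4(-P)+_pc_5\Pi_p^+P^*+_pc_6\Pi_p^-P^*
\]
for all $P\in\Pc n$.
\end{thmA}

This contains \eqref{old}, see Remark~\ref{rem}. The proof also classifies the measurable Minkowski valuations on $\Pc n$ with values in $\cK^n$.

Parapatits \cite{P} pointed out the obstacle which keeps his argument from working for $n=2$. We show that the statement itself fails there. For $\alpha,\beta\ge0$ and $K\in\cK_o^2$ define
\begin{equation}\label{N}
h(\N_{\alpha,\beta}K,u)^p=\sup_{\substack{x,y\in K\\ \det(x,y)\ge0}}\Big(\alpha\s xu_+^p+\beta\s yu_+^p+\int_{K\cap\operatorname{pos}\{x,y\}}\s zu_+^p\,dz\Big),
\end{equation}
where $\operatorname{pos}$ denotes the positive hull. These operators turn out to be continuous $\SL(2)$-covariant $L_p$-Minkowski valuations for every $p\ge1$. Only $\N_{0,0}=\M_p^+$ is of the form \eqref{old}. Our second main theorem shows that they account for everything new.

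\begin{thmB}
Let $p>1$. A map $\Phi\colon\cK_o^2\to\cK_o^2$ is a continuous $\SL(2)$-covariant $L_p$-Minkowski valuation if and only if there are $c_\pm\ge0$ and finite Borel measures $\omega_\pm$ on $[0,\infty)^2$ with finite first moments such that
\[
h(\Phi K,\cdot)^p=\sum_\pm\Big(c_\pm h(\pm K,\cdot)^p+\int h(\N_{\alpha,\beta}(\pm K),\cdot)^p\,d\omega_\pm(\alpha,\beta)\Big)
\]
for all $K\in\cK_o^2$.
\end{thmB}

Finally, we obtain the planar counterpart of the second main theorem of \cite{P}. Put $K_o=\conv(K\cup\{o\})$ and $h(\hat\M_p^\pm K,u)^p=\int_{K_o\setminus K}\s xu_\pm^p\,dx$.

\begin{thmC}
Let $p>1$. A map $\Phi\colon\cK^2\to\cK_o^2$ is a continuous $\SL(2)$-covariant $L_p$-Minkowski valuation if and only if there are an operator $\Psi$ as in Theorem~B and $c_1,\dots,c_4\ge0$ such that
\[
\Phi K=\Psi K_o+_pc_1\M_p^+K+_pc_2\M_p^-K+_pc_3\hat\M_p^+K+_pc_4\hat\M_p^-K
\]
for all $K\in\cK^2$.
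\end{thmC}

The operators $\N_{\alpha,\beta}$ also show that $n\ge3$ is necessary in Theorem~A. We do not classify the planar valuations for $p=1$, nor those defined only on $\Pc2$.

\section{Background Material}

We refer to \cite{S} for standard facts on convex bodies. We write $V$ for volume in the ambient dimension and $m(K)=\int_Kx\,dx$ for the moment vector. The indicator function of $K$ is $\one_K$. If $\mu$ is a valuation on $\Pc n$, so is $P\mapsto\mu(P^*)$. The space of continuous, positively $p$-homogeneous functions on $\R^n$ is denoted by $C_p(\R^n)$. A nonnegative element of $C_p(\R^n)$ is the $p$-th power of a support function exactly when it is convex.

We call a real function \emph{tame} if it has a real valued Borel minorant. Nonnegative functions and Borel functions are tame. Tameness survives the addition of continuous functions and precomposition with continuous maps. An additive function on $\R^k$ or $(0,\infty)$ which is bounded below on a set of positive measure is linear (see \cite[Chapter~9]{Ku}). Hence an additive function which is tame on a nonempty open set is linear.

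\begin{lemma}\label{dim1}
Let $A(c,d)$ be the value at $[-c,d]$ of a real valuation on $\Pc1$ which is homogeneous of degree $r$. If $r\ne0$, then $A=kc^r+k'd^r$ with constants $k,k'$. If $r=0$, then $A=k+\alpha(\log(d/c))$ with $\alpha$ additive.
\end{lemma}
\begin{proof}
The valuation property gives $A(c,d)=A(1,1)+f(c)+g(d)$ with $f(1)=g(1)=0$. Homogeneity gives $f(\lambda c)=f(\lambda)+\lambda^rf(c)$, and the same for $g$. If $r\neq0$, interchanging $\lambda$ and $c$ shows $f(c)=k(c^r-1)$. The same holds for $g$, and the constant term of $A$ vanishes by homogeneity. If $r=0$, use $A(c,d)=A(1,d/c)$.
\end{proof}

We need the following form of the inclusion--exclusion principle.

\begin{lemma}\label{ie}
Let $\mu$ be a real valuation on $\Pc n$. If $P_j\in\Pc n$ and $k_j\in\mathbb Z$ satisfy $\sum_jk_j\one_{P_j}=0$, then $\sum_jk_j\mu(P_j)=0$.
\end{lemma}
\begin{proof}
For $\xi\in\R^n$ put $H_\xi=\{x:\s\xi x\le1\}$ and $(E_\xi\nu)(P)=\nu(P)-\nu(P\cap H_\xi)$. The $E_\xi$ are commuting operators on the space of valuations. If $\eta\in[\xi,\xi']$, then $H_\eta\subseteq H_\xi\cup H_{\xi'}$. Hence $E_\xi E_{\xi'}\nu$ vanishes at $P\cap H_\eta$, which means $E_\eta E_\xi E_{\xi'}=E_\xi E_{\xi'}$. By induction, $E_\eta\prod_iE_{\xi_i}=\prod_iE_{\xi_i}$ for all $\eta\in\conv\{\xi_i\}$. If $P\subseteq\bigcup_iH_{\xi_i}$, the minimax theorem provides such an $\eta$ with $P\subseteq H_\eta$. Therefore $(\prod_iE_{\xi_i}\mu)(P)=0$ in this case.

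Write $P_j=B\cap\bigcap_{i\in S_j}H_{\xi_i}$ with $B\in\Pc n$ and subsets $S_j$ of a finite index set $I$. For $T\subseteq I$ put
\[
B_T=B\cap\bigcap_{i\in I\setminus T}H_{\xi_i},\qquad w_T=\Big(\prod_{i\in T}E_{\xi_i}\mu\Big)(B_T).
\]
Expanding $\prod_{i\notin S_j}(E_{\xi_i}+(1-E_{\xi_i}))$ gives $\mu(P_j)=\sum_{T\cap S_j=\emptyset}w_T$. If $w_T\ne0$, there is a point $x\in B_T\setminus\bigcup_{i\in T}H_{\xi_i}$. The coefficient of $w_T$ in $\sum_jk_j\mu(P_j)$ is then $\sum_jk_j\one_{P_j}(x)=0$.
\end{proof}

For the plane we use two facts from \cite[Section~2]{P}. A group valued valuation on the polygons containing $o$ is determined by its values on $\{o\}$ and on triangles with a vertex at $o$. A group valued valuation on all polygons is zero if it vanishes on points, on segments and on the polygons containing $o$.

\section{$\SL(n)$-Covariance}

A function valued map $Z$ is $\SL(n)$-covariant if $Z(\phi K)(u)=Z(K)(\phi^tu)$ for $\phi\in\SL(n)$. It is contravariant if $Z(\phi K)(\phi u)=Z(K)(u)$. Composition with polarity interchanges the two notions. A map $\Phi$ is a covariant $L_p$-Minkowski valuation exactly when $K\mapsto h(\Phi K,\cdot)^p$ is a covariant valuation.

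For $P\in\Pc n$ and a vertex $\xi$ of $P^*$, let $w(P,\xi)$ be $n$ times the volume of the cone with apex $o$ over the facet $\{x\in P:\s\xi x=1\}$. Put $w(P,\xi)=0$ for all other $\xi$. Each $w(\cdot,\xi)$ is a valuation, and $\sum_\xi w(P,\xi)\xi=o$ by Minkowski's relation. Define
\[
h(\Pi_p^\pm P,u)^p=\sum_\xi w(P,\xi)\s\xi u_\pm^p,\qquad
\Lambda(P)(u)=\sum_\xi w(P^*,\xi)\s\xi u\log|\s\xi u|,
\]
with $0\log0=0$. The $\Pi_p^\pm$ are the contravariant valuations of \cite{L05}, and $\Pi_1^+=\Pi_1^-$ is the projection body operator $\Pi$. The map $\Lambda$ is a covariant valuation, and by Minkowski's relation its values lie in $C_1(\R^n)$.

Let $n\ge2$. A \emph{prism} is a polytope
\begin{equation}\label{prism}
R=\{(x,t)\in Q\times\R:\ -c+\s{y'}x\le t\le d+\s yx\},
\end{equation}
where $Q\in\Pc{n-1}$, $c,d>0$, $y,y'\in\R^{n-1}$, and the lower bound does not exceed the upper bound on $Q$. Its polar is a double pyramid over $Q^*$ with heights $1/c$ and $1/d$. Hence $V(R^*)=\frac1n(c^{-1}+d^{-1})V(Q^*)$ and
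\begin{equation}\label{values}
\begin{aligned}
h(R^*,e_n)^p&=d^{-p},& h(\M_p^+R^*,e_n)^p&=B(p+1,n)\,d^{-1-p}V(Q^*),\\
h(\Pi_p^+R,e_n)^p&=d^{1-p}V(Q),&\Lambda(R^*)(e_n)&=V(Q)\log(c/d),
\end{aligned}
\end{equation}
where $B$ is the Beta function. For $-R^*$, $\M_p^-$ and $\Pi_p^-$, replace $d$ by $c$.

We record one planar example. Let $T\in\Pc2$ be a triangle with vertices $v_0,v_1,v_2$ in counterclockwise order, and put $z_0=\det(v_1,v_2)$, $z_1=\det(v_2,v_0)$, $z_2=\det(v_0,v_1)$. All positive triples occur, and $\sum z_iv_i=o$. If $v_0=e_1$, then $T^*$ is a prism with
\begin{equation}\label{tri}
Q=[-(z_1+z_2)/z_0,\,1],\qquad c=1/z_1,\qquad d=1/z_2.
\end{equation}

Ludwig \cite{L02} showed that a valuation on $\Pc n$ is determined by its values on all $\SL(n)$-images of double pyramids. Our key observation is that for a generic direction, prisms parallel to this one direction suffice. Mussnig \cite{Mu} uses a related reduction for continuous valuations on convex functions.

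\begin{lemma}\label{red}
Let $n\ge2$ and let $Z\colon\Pc n\to C(\R^n)$ be a contravariant valuation. If $Z(R)(e_n)=0$ for all prisms $R$, then $Z=0$. In particular, an $\SL(n)$-invariant real valuation which vanishes on prisms is zero.
\end{lemma}
\begin{proof}
By continuity in $u$, it suffices to prove $Z(P)(u)=0$ when the numbers $\s\xi u$, with $\xi$ a vertex of $P^*$, are distinct. By contravariance we may take $u=e_n$. Let $Q$ be the projection of $P$ to $\R^{n-1}$. Then
\[
P=\{(x,t)\in Q\times\R:\ \max_jg_j(x)\le t\le\min_if_i(x)\}
\]
with affine functions satisfying $0<f_1(o)<f_2(o)<\cdots$ and $0>g_1(o)>g_2(o)>\cdots$. Let $D_i$ be the set of $x\in Q$ for which $i$ is the first index minimizing $f_i(x)$. Then
\[
\one_{D_i}=\one_Q\prod_{j>i}\one_{\{f_i\le f_j\}}\prod_{j<i}\big(1-\one_{\{f_j\le f_i\}}\big).
\]
Every set on the right is a neighbourhood of $o$. So $\one_{D_i}$ is an integer combination of indicator functions of subsets of $Q$ belonging to $\Pc{n-1}$. The same holds for the sets $D_j'$ defined by maximizing $g_j$. If $L$ exceeds all $|f_i|$ and $|g_j|$ on $Q$, then
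\[
\one_P=\sum_i\one_{D_i}(x)\one_{\{-L\le t\le f_i(x)\}}+\sum_j\one_{D_j'}(x)\one_{\{g_j(x)\le t\le L\}}-\one_{Q\times[-L,L]}.
\]
Thus $\one_P$ is an integer combination of indicator functions of prisms, and Lemma~\ref{ie} applies.
\end{proof}

We say that a real valuation $\mu$ on $\Pc n$ has \emph{weight} $r$ if $\mu(\phi P)=\lambda^r\mu(P)$ for all $\phi\in\SL(n)$ with $\phi e_n=\lambda e_n$, $\lambda>0$. Invariant valuations have weight $0$. If $Z\colon\Pc n\to C_p(\R^n)$ is contravariant, then $Z(\cdot)(e_n)$ has weight $-p$.

\begin{lemma}\label{tilt}
Let $n\ge2$ and let $\mu$ have weight $r$. There is a function $\Delta(Q,y)$, additive in $y$ and a valuation in $Q$, such that
\[
\mu(R)=\mu(Q\times[-c,d])+\Delta(Q,y-y')
\]
for every prism \eqref{prism}. If $\mu$ is tame, then $\Delta(Q,y)=\s{\ell(Q)}y$, where $\ell$ is a valuation with $\ell(\theta Q)=(\det\theta)^{1-r}\theta\ell(Q)$ whenever $\det\theta>0$.
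\end{lemma}
\begin{proof}
Fix $Q$, and write $\mu(g,f)$ for the value on the prism between the affine functions $g$ and $f$. By Lemma~\ref{ie}, $\delta(f,f')=\mu(g,f)-\mu(g,f')$ does not depend on the admissible function $g$. Clearly $\delta(f,f')+\delta(f',f'')=\delta(f,f'')$. Identify $y$ with $\s y\cdot$. Since $\mu$ is invariant under the shears fixing $e_n$, we have $\delta(f+y,f'+y)=\delta(f,f')$. These two rules show that $\Delta(Q,y)=\delta(d+y,d)$ is independent of $d$ and additive in $y$. Shearing $R$ by $-y'$ gives the formula. Taking $c$ large in it shows that $\Delta$ is a valuation in $Q$.

If $\mu$ is tame, then $\Delta(Q,\cdot)$ is tame near $o$ and therefore linear. The map $\diag(\theta,\lambda)$ with $\lambda=1/\det\theta$ gives $\Delta(\theta Q,\lambda\theta^{-t}y)=\lambda^r\Delta(Q,y)$, which is the last claim.
\end{proof}

For $\mu=V$ we have $\ell=m$, while $\ell=0$ for constants and for $V(P^*)$. We close this section with the new planar operators.

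\begin{lemma}\label{Nval}
For $p\ge1$, each $\N_{\alpha,\beta}$ is a continuous $\SL(2)$-covariant $L_p$-Minkowski valuation on $\cK^2_o$.
\end{lemma}
\begin{proof}
The right side of \eqref{N} is nonnegative, convex and $p$-homogeneous in $u$, and it is covariant. So we only have to consider $u=e_2$. Put $H=h(K,e_2)$. For $0<t<H$, let $[-b_L(t),b_R(t)]$ be the section of $K$ at height $t$. The functions $b_R,b_L$ are concave and $o\in K$. Hence $a_R=b_R-tb_R'$ and $a_L=b_L-tb_L'$ are nonnegative and nondecreasing. We claim that
\begin{equation}\label{Nform}
h(\N_{\alpha,\beta}K,e_2)^p=h(\M_p^+K,e_2)^p+\int_0^Ht^{p-1}\Big[\Big(p\alpha-\frac{ta_R(t)}{p+2}\Big)_++\Big(p\beta-\frac{ta_L(t)}{p+2}\Big)_+\Big]dt.
\end{equation}

This is clear for $H=0$. Otherwise let $K^+=\{z\in K:z_2>0\}$. For $x\in K^+$, let $I_R(x)$ and $I_L(x)$ be the integrals of $z_2^p$ over the parts of $K^+$ to the right and to the left of the ray through $x$. For $x,y\in K^+$, the expression in \eqref{N} equals
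\[
h(\M_p^+K,e_2)^p+\big(\alpha x_2^p-I_R(x)\big)+\big(\beta y_2^p-I_L(y)\big).
\]
If $x$ or $y$ is not in $K^+$, this remains an upper bound once the corresponding bracket is replaced by $0$. Among the points of height $t$, the first bracket is largest at $x=(b_R(t),t)$. Parametrizing by $\lambda(b_R(s),s)$, with Jacobian $\lambda a_R(s)$, we see that it then equals
\[
\int_0^ts^{p-1}\Big(p\alpha-\frac{sa_R(s)}{p+2}\Big)ds.
\]
As $sa_R(s)$ is nondecreasing, the supremum over $t$ is the integral of the positive part. The second bracket is treated in the same way. All points $x=(b_R(t),t)$ and $y=(-b_L(t'),t')$ satisfy $\det(x,y)\ge0$, because $b_R(t)/t$ and $b_L(t)/t$ are nonincreasing. This proves \eqref{Nform}.

If $K\cup L$ is convex, then $H$, $b_R$ and $b_L$ for $K\cup L$ and $K\cap L$ are the maxima and minima of those for $K$ and $L$. So for almost every $t$, the values of $a_R(t)$ for $K\cup L$ and $K\cap L$ are those for $K$ and $L$ in some order, and likewise for $a_L$. This gives the valuation property. If $K_j\to K$, the functions $b_R,b_L$ converge on $(0,H)$, and their derivatives converge almost everywhere by concavity. Continuity follows by dominated convergence.
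\end{proof}

\section{Main Results on $\Pc n$}

We first determine $\ell$. For measurable valuations the next lemma is due to Ludwig \cite{Lm}, but we need it without regularity. A \emph{box} is a product of elements of $\Pc1$.

\begin{lemma}\label{vec}
Let $n\ge2$ and $q\ge1$. Let $\ell\colon\Pc n\to\R^n$ be a valuation with $\ell(\theta P)=(\det\theta)^q\theta\ell(P)$ whenever $\det\theta>0$. If $q=1$, then $\ell$ is a multiple of $m$. If $q>1$, then $\ell=0$.
\end{lemma}
\begin{proof}
\textbf{1. Reduction to boxes:}
Suppose that a valuation as in Lemma~\ref{tilt} is multiplied by a factor $\kappa\ne2$ when the last coordinate is doubled. Then $2\Delta(Q,y)=\Delta(Q,2y)=\kappa\Delta(Q,y)$, so $\Delta=0$. With Lemma~\ref{red} and induction on the dimension, it follows that a real valuation $\nu$ with $\nu(\theta P)=(\det\theta)^{-q}\nu(P)$ for $\det\theta>0$ is zero if it vanishes on boxes.

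Put $\mu(P)=\s{\ell(P^*)}{e_n}$. Here $\kappa=2^{-q-1}$, so $\Delta=0$. Moreover, $Q\mapsto\mu(Q\times[-c,d])$ is a valuation like $\nu$. By Lemma~\ref{red}, $\ell$ is determined by the values of $\mu$ on boxes. Lemma~\ref{dim1}, applied to each factor, gives
\[
\mu\Big(\prod_i[-a_i^-,a_i^+]\Big)=\sum_{\sigma\in\{+,-\}^n}k_\sigma\,(a_n^{\sigma_n})^{-1}\prod_i(a_i^{\sigma_i})^{-q}.
\]
By covariance, reversing two entries of $\sigma$ changes the sign of $k_\sigma$ if one of them is $\sigma_n$, and preserves $k_\sigma$ otherwise.

\textbf{2. The plane:}
Put $k=k_{++}$ and $k'=k_{-+}$. For a triangle $T$, covariance and \eqref{tri} give
\[
\det(v_0,\ell(T))=kz_2^{q+1}-k'z_1^{q+1}+\big(k'z_2^{q+1}-kz_1^{q+1}\big)\Big(\frac{z_0}{z_1+z_2}\Big)^q,
\]
as well as the cyclic permutations of this formula. We insert them into $\sum_iz_i\det(v_i,\ell(T))=0$. For $(z_0,z_1,z_2)=(1,1,1)$ we get $(k-k')(1-2^{-q})=0$, so $k=k'$. Hence the space of solutions has dimension at most one, which settles $q=1$. For $(z_0,z_1,z_2)=(t,1,2)$, dividing by $t^{q+1}$ and letting $t\to\infty$ gives $k(2^{q+1}-1-3^q)=0$. For $q>1$, strict convexity of $x^q$ forces $k=0$.

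\textbf{3. Higher dimensions:}
Fix a box $S\subset\R^{n-2}$. The last two coordinates of $\ell((S\times T^*)^*)$, as a function of $T\in\Pc2$, satisfy the planar hypotheses. For $q>1$ it follows that $\mu$ vanishes on boxes. For $q=1$ it follows that $k_\sigma$ does not depend on $\sigma_{n-1}$. Then $k_\sigma=k\sigma_n$ for a single constant $k$, and again the space of solutions has dimension at most one.
\end{proof}

Haberl and Parapatits \cite{HP14,HP16} proved the next theorem for measurable valuations. We need it for nonnegative ones. The induction over double pyramids and the splitting into even and odd parts follow their approach.

\begin{theorem}\label{scal}
Let $n\ge2$. Every tame $\SL(n)$-invariant valuation $\mu\colon\Pc n\to\R$ has the form $\mu(P)=k_0+k_1V(P)+k_2V(P^*)$.
\end{theorem}
\begin{proof}
The valuation $\ell$ of Lemma~\ref{tilt} is a multiple of $m$. For $n\ge3$ this is Lemma~\ref{vec}. For $n=2$ it follows from Lemma~\ref{dim1}, since $\ell$ is $2$-homogeneous and invariance under $-\mathrm{id}$ gives $\ell(-Q)=-\ell(Q)$. After subtracting a multiple of $V$, we may assume $\Delta=0$.

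\textbf{1. The even part in the plane:}
Let $n=2$, let $\psi=\diag(1,-1)$, and put $\mu_\pm=\frac12(\mu\pm\mu\circ\psi)$. Both parts are invariant and have $\Delta=0$, and $\mu_+$ is tame. Write $\mu_\pm(a,b,c,d)$ for their values on $[-a,b]\times[-c,d]$. The valuation property and the symmetries give $2\mu_+(a,b,c,d)=\mu_+(a,a,c,d)+\mu_+(b,b,c,d)$, and the same in $c,d$. Hence
\[
\mu_+(a,b,c,d)=G(1/ac)+G(1/ad)+G(1/bc)+G(1/bd)
\]
with a tame function $G$. Put $C(s,r)=G(\frac{sr}{1+r})+G(\frac s{1+r})-G(s)$, so that $C(s,r)=C(s,1/r)$. By \eqref{tri},
\[
\mu_+(T^*)=G(z_0)+G(z_1)+G(z_2)+C(z_0,z_1/z_2).
\]
Relabelling the vertices shows $C(z_0,z_1/z_2)=C(z_1,z_0/z_2)$. So $C(s,r)$ depends only on $sr$. By its symmetry it also depends only on $s/r$, hence it is constant. Thus $G-C$ is additive and therefore linear. It follows that $\mu_+(P)=k_0+k_2V(P^*)$ on prisms, and by Lemma~\ref{red} everywhere. In particular, $\mu_-=\mu-\mu_+$ is tame.

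\textbf{2. The odd part in the plane:}
Since $\mu_-(a,b,d,d)=0$, we have $\mu_-(a,b,c,d)+\mu_-(a,b,d,d')=\mu_-(a,b,c,d')$, and similarly in the first pair of variables. Fix $\lambda>0$ and put $F(x)=\mu_-(1,x,1,\lambda)$. Then
\begin{align*}
\mu_-(a,b,\lambda c,\lambda d)-\mu_-(a,b,c,d)&=\mu_-(a,b,d,\lambda d)-\mu_-(a,b,c,\lambda c)\\
&=F(bd)-F(ad)-F(bc)+F(ac).
\end{align*}
The right side is unchanged when $(a,b)$ and $(c,d)$ are interchanged. The left side is $\mu_-(\sqrt\lambda P)-\mu_-(P)$ for the rectangle $P$, so it changes sign. Hence both sides vanish. Consequently $\mu_-(a,b,c,d)$ is a function of $\log(b/a)$ and $\log(d/c)$, and it is additive in each. By tameness it is a multiple of their product. It is also antisymmetric, so it is zero. By Lemma~\ref{red}, $\mu_-=0$.

\textbf{3. Induction:}
Let $n\ge3$. The induction hypothesis gives
\begin{equation}\label{A}
\mu(Q\times[-c,d])=A_0(c,d)+A_1(c,d)V(Q)+A_2(c,d)V(Q^*).
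\end{equation}
The functions $1,V(Q),V(Q^*)$ are linearly independent, even on boxes. So the $A_i$ are valuations in $[-c,d]$. By invariance they are symmetric in $c,d$ and homogeneous of degrees $0,1,-1$. By Lemma~\ref{dim1}, subtracting a constant and a multiple of $V(P^*)$ leaves $\mu(R)=k(c+d)V(Q)$ for all prisms \eqref{prism}.

Fix a box $S\subset\R^{n-2}$. The identity $\mu(S\times T)=kV(S)V(T)$ holds for rectangles $T$. By the planar case it holds for all $T\in\Pc2$. But the area of a planar prism over an asymmetric interval depends on $y$, whereas $\mu(S\times T)$ does not. So $k=0$, and Lemma~\ref{red} finishes the proof.
\end{proof}

\begin{theorem}\label{fun}
Let $n\ge3$ and $p\ge1$. Let $Z\colon\Pc n\to C_p(\R^n)$ be an $\SL(n)$-covariant valuation such that $Z(\cdot)(e_n)$ is tame. Then there are $\kappa_1,\dots,\kappa_6\in\R$ such that
\begin{align*}
Z(P)={}&\kappa_1h(\M_p^+P,\cdot)^p+\kappa_2h(\M_p^-P,\cdot)^p+\kappa_3h(P,\cdot)^p+\kappa_4h(-P,\cdot)^p\\
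&+\kappa_5h(\Pi_p^+P^*,\cdot)^p+\kappa_6h(\Pi_p^-P^*,\cdot)^p
\end{align*}
for all $P\in\Pc n$, except that for $p=1$ the last term is replaced by $\kappa_6\Lambda(P)$.
\end{theorem}
\begin{proof}
The valuation $\mu(P)=Z(P^*)(e_n)$ is tame and has weight $-p$. Lemma~\ref{tilt} and Lemma~\ref{vec} with $q=p+1$ give $\Delta=0$. Theorem~\ref{scal} in dimension $n-1$ gives \eqref{A}. The $A_i$ are again valuations, now homogeneous of degrees $-p$, $1-p$ and $-1-p$. By Lemma~\ref{dim1}, each of them is a linear combination of the corresponding powers of $c$ and $d$. The only exception is $A_1=k+\alpha(\log(d/c))$ for $p=1$. There $\alpha$ is linear, because $\mu$ is tame and $A_0,A_2$ are continuous. By \eqref{values}, we can choose the $\kappa_i$ so that the asserted identity holds at $(P,u)=(R^*,e_n)$ for all prisms $R$. Apply Lemma~\ref{red} to the difference of the two sides, composed with polarity.
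\end{proof}

Part (i) of the following corollary is the nontrivial half of Theorem~A. Part (ii) removes the homogeneity assumption from the classification in \cite{L10} for $n\ge3$.

\begin{corollary}\label{cor}
Let $n\ge3$.

\textup{(i)} Every $\SL(n)$-covariant $L_p$-Minkowski valuation $\Phi\colon\Pc n\to\cK^n_o$ has the form given in Theorem~A.

\textup{(ii)} Every Borel measurable $\SL(n)$-covariant Minkowski valuation $\Phi\colon\Pc n\to\cK^n$ has the form
\[
\Phi P=c_0m(P)+c_1(\M_1^+P+\M_1^-P)+c_2P+c_3(-P)+c_4\Pi P^*
\]
with $c_0\in\R$ and $c_1,\dots,c_4\ge0$.
\end{corollary}
\begin{proof}
In both cases Theorem~\ref{fun} applies to $Z(P)=h(\Phi P,\cdot)^p$, where $p=1$ in (ii). Its three pairs of terms are homogeneous in $P$ of degrees $p+n$, $p$ and $p-n$. Replace $P$ by $sP$ and let $s\to\infty$ or $s\to0$. This shows that the first pair and the last pair are convex in $u$, and in case (i) also nonnegative.

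In case (i), \eqref{values} gives $\kappa_1,\kappa_2\ge0$, and also $\kappa_5,\kappa_6\ge0$ if $p>1$. In case (ii), convexity gives $\kappa_1+\kappa_2\ge0$, and we use $h(\M_1^+P,u)-h(\M_1^-P,u)=\s{m(P)}u$. Now let $P$ be a simplex. The function $\Lambda(P)$ is not Lipschitz near a vector orthogonal to exactly one vertex. So for $p=1$, convexity gives $\kappa_6=0$ and then $\kappa_5\ge0$.

Finally, choose $u$ orthogonal to no vertex of $P$, such that $\s\cdot u$ is maximal at exactly two vertices and minimal at exactly one. At $u$, the function $h(P,\cdot)^p$ has a convex kink and all other terms are differentiable. Hence $\kappa_3\ge0$. Considering $-u$ gives $\kappa_4\ge0$. Taking $p$-th roots of the coefficients completes the proof.
\end{proof}

\begin{remark}\label{rem}
By density, the corollary also classifies the continuous valuations on all convex bodies with the origin in the interior. If $\Phi$ extends continuously to $\cK^n_o$, let $Q^*$ shrink to $\{o\}$ in \eqref{values}, with $y=y'=o$. This forces $c_5=c_6=0$, and we recover \eqref{old}.

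Measurability cannot be dropped from (ii). For a nonlinear additive function $\alpha$, the map $P\mapsto\{\sum_\xi\alpha(w(P^*,\xi))\xi\}$ is a covariant Minkowski valuation which is not of the stated form. Valuations of this type appear in \cite{LMW}.
\end{remark}

\section{Main Results on $\cK^2_o$}

From now on $p>1$. An \emph{edge function} is a continuous, symmetric, $\SL(2)$-covariant map $Y\colon\R^2\times\R^2\to C_p(\R^2)$ with two further properties: $Y(v,w)=0$ if $v,w$ are linearly dependent, and $Y(v,w)=Y(v,x)+Y(x,w)$ for $x\in[v,w]$. Put
\[
f_\pm(r)=Y(\pm re_1,\pm e_2)(e_2),\qquad r\in\R.
\]
These functions are continuous and vanish at $0$. Suppose that $v,w$ have second coordinates $\pm t_1,\pm t_2$ with $0\le t_1<t_2$, and that the line through them contains $ae_1$. Additivity and covariance under upper triangular matrices give
\begin{equation}\label{edge}
Y(v,w)(e_2)=t_2^pf_\pm(\pm at_2)-t_1^pf_\pm(\pm at_1).
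\end{equation}
By subdivision, covariance and continuity, $f_+$ and $f_-$ determine $Y$. Put
\[
v_\eps=e_2+\eps e_1,\qquad u_\rho=e_2-\rho e_1,\qquad Y_\eps(\rho)=\eps^{-1}Y(v_\eps,e_2)(u_\rho).
\]

\begin{lemma}\label{prof}
Suppose that for small $\eps>0$ there are functions $\eta_\eps$ such that $Y_\eps+\eta_\eps$ is convex on $|\rho|<1/(2\eps)$, and that $\eta_\eps(\rho)\to k\rho_-$ locally uniformly as $\eps\to0$. Then
\begin{equation}\label{fg}
f_+(r)=|r|\int_0^1\lambda^pg\Big(\frac1{\lambda r}\Big)d\lambda,\qquad r\ne0,
\end{equation}
where $g(\rho)+k\rho_-$ is convex on $\R$ and $g(\rho)=o(|\rho|)$ as $|\rho|\to\infty$. Moreover, $rf_+'(r)\to0$ as $r\to0$.
\end{lemma}
\begin{proof}
Put $F(r)=\operatorname{sgn}(r)|r|^pf_+(r)$. After a shear, \eqref{edge} gives
\begin{equation}\label{Yeps}
Y_\eps(\rho)=|\rho|^p\,\frac{F(1/\rho)-F(1/\rho-\eps)}\eps,\qquad 0\ne\rho<1/\eps.
\end{equation}
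So $Y_\eps$ converges to $|\rho|^pF'(1/\rho)$ as a distribution on $\R\setminus\{0\}$. Convex functions which converge as distributions on an open interval converge there pointwise. Hence $Y_\eps+\eta_\eps$ converges on a dense set, and therefore locally uniformly on $\R$ to a finite convex function $g(\rho)+k\rho_-$. Thus $F'(r)=|r|^pg(1/r)$ for $r\neq0$, and integration gives \eqref{fg}.

By convexity, $g(\rho)/|\rho|$ has limits in $(-\infty,\infty]$ as $\rho\to\pm\infty$. By \eqref{fg} they equal $pf_+(0)=0$. The last claim follows from $rf_+'(r)=|r|g(1/r)-pf_+(r)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $h(\N_{\alpha,\beta}K,\cdot)^p\le h(\M_p^+K,\cdot)^p+(\alpha+\beta)h(K,\cdot)^p$. So sufficiency follows from Lemma~\ref{Nval} by dominated convergence. For necessity put $Z(K)=h(\Phi K,\cdot)^p$.

\textbf{1. Data:}
Covariance gives $Z(\{o\})=0$. Using the stabilizer of $v$, it also gives
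\[
Z([o,v])(u)=\gamma_+\s vu_+^p+\gamma_-\s vu_-^p
\]
with constants $\gamma_\pm\geq0$. Hence $Z_0(K)=Z(K)-\gamma_+h(K,\cdot)^p-\gamma_-h(-K,\cdot)^p$ vanishes on segments containing $o$, and $Y(v,w)=Z_0(\conv\{o,v,w\})$ is an edge function. The data $\gamma_\pm,f_\pm$ determine $Z$.

For $T_\eps=\conv\{o,v_\eps,e_2\}$ and $\rho<1/\eps$ we have $Z(T_\eps)(u_\rho)=\gamma_+(1+\eps\rho_-)^p+\eps Y_\eps(\rho)$. This is convex in $\rho$, so Lemma~\ref{prof} applies with $k=p\gamma_+$. We obtain a function $g_+$ representing $f_+$. Applying the same argument to $K\mapsto\Phi(-K)$ gives $g_-$ representing $f_-$. Thus
\begin{equation}\label{adm}
g_\pm(\rho)+p\gamma_\pm\rho_-\ \text{ is convex on }\R,\qquad g_\pm(\rho)=o(|\rho|).
\end{equation}
In particular, on either half-line $g_\pm$ is convex and nonincreasing in $|\rho|$.

\textbf{2. Positivity:}
We show that $g_\pm\ge0$. For $\rho>0$ put
\[
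k_\pm(\rho)=f_\pm(\pm1/\rho)=\rho^{-1}\int_0^1\lambda^pg_\pm(\pm\rho/\lambda)\,d\lambda.
\]
These functions have locally Lipschitz derivatives and tend to $0$ at infinity. They satisfy
\begin{equation}\label{kb}
(p+1)\rho\,k_\pm(\rho)\le g_\pm(\pm\rho)\le g_\pm(0).
\end{equation}
Let $K=\conv\{e_2,\eps e_1,-\eta e_2\}$ with $\eps,\eta>0$, and let $u=e_2+(t/\eps)e_1$ with $|t|$ small. Then $h(K,u)=1$ and $h(-K,u)=\eta$. Put $a=\eps/(1-t)$ and $a'=\eps\eta/(\eta+t)$. Applying \eqref{edge}, after a shear, to the two edges at $\eps e_1$ gives
\[
Z_0(K)(u)=f_+(a)+\eta^pf_-(-a'\eta)+
\begin{cases}t^p\big(f_+(a't)-f_+(at)\big),&t\ge0,\\ |t|^p\big(f_-(at)-f_-(a't)\big),&t<0.\end{cases}
\]
The last term is $o(t^2)$, because $a'/a=1+O(t)$ and $rf_\pm'(r)\to0$. So the function
\[
t\mapsto k_+\Big(\frac{1-t}\eps\Big)+\eta^pk_-\Big(\frac{\eta+t}{\eps\eta^2}\Big)
\]
is convex up to an error $o(t^2)$. With $\rho=1/\eps$ and $\sigma=1/(\eps\eta)$, its second derivative at $0$ yields
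\[
\rho^{4-p}k_+''(\rho)+\sigma^{4-p}k_-''(\sigma)\ge0
\]
for all $\rho,\sigma>0$ at which these derivatives exist.

Suppose $k_+''(\rho)<0$ for some $\rho$. Then $k_-''(\sigma)\ge\delta\sigma^{p-4}$ almost everywhere, for some $\delta>0$. So $k_-$ is convex, nonnegative and nonincreasing, and Taylor's formula gives
\[
k_-(\sigma)\ge\int_\sigma^{2\sigma}(s-\sigma)k_-''(s)\,ds\ge\delta'\sigma^{p-2}
\]
with $\delta'>0$. Since $p>1$, this contradicts \eqref{kb} for large $\sigma$. Hence $k_+$ is convex and therefore nonnegative. By \eqref{kb}, $g_+\ge0$ on $(0,\infty)$. The remaining three cases follow by conjugating $\Phi$ with $\diag(-1,1)$ and by passing to $K\mapsto\Phi(-K)$.

\textbf{3. Representation:}
We show that all data with $g_\pm\ge0$ and \eqref{adm} come from an operator as in the theorem. Evaluate \eqref{Nform} on segments and on $\conv\{o,\pm re_1,\pm e_2\}$. This shows that $\N_{\alpha,\beta}$ has $\gamma_-=0$, $g_-=0$, $\gamma_+=\alpha+\beta$ and
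\begin{equation}\label{gN}
g_+(\rho)=\Big(\frac1{p+2}-p\alpha\rho_+-p\beta\rho_-\Big)_+.
\end{equation}
Every nonnegative, nonincreasing, continuous convex function on $[0,\infty)$ is a mixture of the functions $(1-s\rho)_+$ with $s\ge0$. So there are measures $\omega_R,\omega_L$ on $[0,\infty)$, both of mass $(p+2)g_+(0)$, such that for $\rho\ge0$
\[
g_+(\rho)=\int\Big(\frac1{p+2}-p\alpha\rho\Big)_+d\omega_R(\alpha),\qquad
g_+(-\rho)=\int\Big(\frac1{p+2}-p\beta\rho\Big)_+d\omega_L(\beta).
\]
Let $\omega_+$ be any measure with these marginals. The convexity in \eqref{adm} at $\rho=0$ says that
\[
c_+:=\gamma_+-\int(\alpha+\beta)\,d\omega_+\ge0.
\]
Define $\omega_-$ and $c_-$ in the same way. The resulting operator has the data $\gamma_\pm,f_\pm$, so it equals $\Phi$.
\end{proof}

\begin{remark}
For the operators \eqref{old}, the function $f_+$ is a multiple of $|r|$. The computation leading to \eqref{gN} is valid for all $p\ge1$. It shows that this fails for $\N_{\alpha,\beta}$ unless $\alpha=\beta=0$, and that the operators $\N_{\alpha,0}$ are linearly independent.
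\end{remark}

\section{Main Results on $\cK^2$}

\begin{proof}[Proof of Theorem C]
If $K\cup L$ is convex, then $(K\cup L)_o=K_o\cup L_o$ and $(K\cap L)_o=K_o\cap L_o$. This gives sufficiency. For necessity put $Z(K)=h(\Phi K,\cdot)^p$, and let $\gamma_\pm,Y,f_\pm,g_\pm$ belong to the restriction of $\Phi$ to $\cK^2_o$. Then $W(K)=Z(K)-Z(K_o)$ is a continuous covariant valuation which vanishes on $\cK_o^2$.

\textbf{1. Points:}
Covariance gives $W(\{v\})(u)=\delta_+\s vu_+^p+\delta_-\s vu_-^p$. The valuation property gives $W([v,\lambda v])=W(\{v\})$ for $\lambda\ge1$. Since $s^{-p}Z(sK)(e_2)=Z(\diag(s^2,1)K)(e_2)$, continuity and covariance show that
\[
\lim_{s\to0}s^{-p}Z(sK)(u)=\gamma_+\max_{x\in K}\s xu^p+\delta_+\min_{x\in K}\s xu^p
\]
whenever $\s\cdot u>0$ on $K$. This limit is convex in $u$. We test it on the same two bodies as Parapatits \cite{P}. For $K=[e_1,e_2]$ and $u=(t,1)$ with $0<t<1$, we get $\delta_+\ge0$. For $K=\conv\{e_1,e_2,e_1+e_2\}$ and $u=(1+t,1-t)$ near $t=0$, we get $\delta_+\le0$. Likewise $\delta_-=0$. Hence $\tilde Y(v,w)=W([v,w])$ is an edge function.

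\textbf{2. Segments:}
Let $K_\eps=\conv\{v_\eps,e_2,2e_2\}$. Since $K_\eps\cup T_\eps=(K_\eps)_o$ and $K_\eps\cap T_\eps=[v_\eps,e_2]$, we have $W(K_\eps)=\tilde Y(v_\eps,e_2)$. For $t=1-\eps\rho\in[\frac12,\frac32]$ and $a=2\eps/(2-t)$, formula \eqref{edge} gives
\[
Z((K_\eps)_o)(u_\rho)=2^p\gamma_++2^pf_+(2a)-t^pf_+(at).
\]
As $\eps\to0$, the $t$-derivative of the right side tends to $0$ uniformly, because $f_+(r)\to0$ and $rf_+'(r)\to0$. Hence
\[
\eta_\eps(\rho)=\eps^{-1}\big(Z((K_\eps)_o)(u_\rho)-Z((K_\eps)_o)(u_0)\big)\to0
\]
locally uniformly. The function $\tilde Y_\eps+\eta_\eps$ is convex, since $Z(K_\eps)$ is. Lemma~\ref{prof} with $k=0$ yields a convex function $\tilde g_+$ on $\R$ with $\tilde g_+(\rho)=o(|\rho|)$. So $\tilde g_+$ is constant, and likewise $\tilde g_-$. With $\kappa_\pm=(p+2)\tilde g_\pm$, the identity
\[
W(K)=\kappa_+h(\hat\M_p^+K,\cdot)^p+\kappa_-h(\hat\M_p^-K,\cdot)^p
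\]
therefore holds on points, on segments and on $\cK^2_o$. It follows for all polygons, and by continuity on $\cK^2$.

\textbf{3. Signs:}
For $0<t<1$ and $\rho=(1-t)/\eps$, formula \eqref{Yeps} gives
\[
\eps^{-1}\big(Z([v_\eps,e_2])(u_\rho)-\gamma_+\big)=\frac1{1-t}\int_t^1\lambda^p\Big(g_+\Big(\frac{1-t}{\eps\lambda}\Big)+\tilde g_+\Big)d\lambda.
\]
This is convex in $t$. As $\eps\to0$, it tends to $g_+(+\infty)+\tilde g_+$ times the strictly convex function $t\mapsto\int_0^1(1-s+st)^p\,ds$. So $g_+(+\infty)+\tilde g_+\ge0$. By the symmetries used before and by monotonicity, $g_\pm+\tilde g_\pm\ge0$ on $\R$.

Thus the functions $g_\pm+\min(\tilde g_\pm,0)$ are nonnegative and satisfy \eqref{adm}. Step~3 in the proof of Theorem~B provides an operator $\Psi$ with
\[
h(\Psi K,\cdot)^p=Z(K)+\sum_\pm\min(\kappa_\pm,0)\,h(\M_p^\pm K,\cdot)^p,\qquad K\in\cK^2_o.
\]
Since $h(\hat\M_p^\pm K,\cdot)^p=h(\M_p^\pm K_o,\cdot)^p-h(\M_p^\pm K,\cdot)^p$, we obtain
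\[
Z(K)=h(\Psi K_o,\cdot)^p+\sum_\pm\Big(\max(-\kappa_\pm,0)\,h(\M_p^\pm K,\cdot)^p+\max(\kappa_\pm,0)\,h(\hat\M_p^\pm K,\cdot)^p\Big)
\]
for all $K\in\cK^2$. This is the asserted form.
\end{proof}

\end{document}
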